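# Curvature from quantum deformations of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-standard deformation of the $sl(2)$ Poisson coalgebra is known to generate superintegrable geodesic motion on spaces of constant curvature. We show that this is the rank-one case of a construction valid for every non-exceptional simple Euclidean Jordan algebra. An explicit deformed coproduct on the conformal algebra $\mathfrak g$ generates open and closed curved spaces, whose curvature and geodesics are obtained in closed form. In dimension $n$ the geodesic flow has at least $2n-\operatorname{rank}\mathfrak g-\operatorname{rank}\mathfrak k$ independent polynomial integrals, where $\mathfrak k$ is the derivation algebra. This number is exact when there are enough sites. The closed spaces include all Clifford–Stiefel manifolds, whose geodesic flows are therefore completely integrable, also in the inhomogeneous cases.

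## 1 Introduction

A Poisson coalgebra turns a function of its generators into a Hamiltonian with any number of degrees of freedom, and a deformation of the coproduct deforms all these systems at once [1]. Ballesteros, Herranz and Ragnisco [2] found that such a deformation can be read as curvature. They used the Poisson version $sl_z(2)$ of Ohn's non-standard quantum algebra [3]:

$$
\{\mathcal J_3,\mathcal J_+\}=2\mathcal J_+\cosh z\mathcal J_-,\qquad \{\mathcal J_3,\mathcal J_-\}=-2\,\frac{\sinh z\mathcal J_-}{z},\qquad \{\mathcal J_-,\mathcal J_+\}=4\mathcal J_3, \tag{1.1}
$$

$$
\Delta\mathcal J_-=\mathcal J_-\otimes1+1\otimes\mathcal J_-,\qquad \Delta\mathcal J_i=\mathcal J_i\otimes e^{z\mathcal J_-}+e^{-z\mathcal J_-}\otimes\mathcal J_i,\quad i=+,3. \tag{1.2}
$$

On two sites, the Hamiltonians $\frac12\mathcal J_+f(z\mathcal J_-)$ define integrable geodesic flows on curved surfaces. The choice

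$$
\mathcal H^{\rm S}=\tfrac12\,\mathcal J_+e^{z\mathcal J_-} \tag{1.3}
$$

is superintegrable, and its surface has constant curvature $z$. Potentials and arbitrary dimension were treated later [4–7]. The geodesic flows in these works are still based on $sl(2)$, and their spaces are spherically symmetric.

In this letter we remove the restriction to rank one. We replace $sl(2)$ by the conformal algebra of a Euclidean Jordan algebra $V$ and obtain:

- an explicit Poisson–Lie coproduct, which for $V=\mathbb R$ is (1.1)–(1.2);
- a kinetic energy extending (1.3), together with the curvature of the spaces it generates, which in higher rank are in general not conformally flat;
- all the geodesics of these spaces, and a sharp count of their polynomial integrals.

Several ingredients have a history. Triangular $r$-matrices of the type that appears below, and their quantizations, are known from chains of Jordanian twists [8, 9] and from Kählerian Lie groups [10]. The closed spaces are the Stiefel manifolds that Clerc attached to Jordan modules [11]. When $V$ is a matrix algebra they are the ordinary, homogeneous Stiefel manifolds. For those, integrability follows from the symmetry group [12, 13], and a geodesic formula is given in [14] for the real case. Our formula extends that one.

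When $V$ is a spin factor, the closed spaces are the Clifford–Stiefel manifolds, that is, the focal submanifolds $M_+$ of the isoparametric families of Ferus, Karcher and Münzner [15]. Infinitely many of them are not homogeneous [15, 16]. As far as we know, neither the geodesics nor the integrability of the inhomogeneous ones had been obtained.

Section 2 constructs the coalgebra. Section 3 identifies the spaces and computes their curvature, and Section 4 proves superintegrability. Throughout, $\kappa=2z$.

## 2 Higher-rank deformation and twisted coproduct

Let $V$ be a non-exceptional simple Euclidean Jordan algebra of rank $\rho$. A *module* is a nonzero Euclidean space $E$ on which $V$ acts by symmetric operators, with unit $1$ and product $a\circ b=\frac12(ab+ba)$. We use the following standard facts [11, 17].

- The scalar product $(a,b)=\operatorname{tr}(a\circ b)$, with $\operatorname{tr}1=\rho$, is a positive multiple of $\operatorname{Tr}_E(ab)$.
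- The compact Lie algebra $\mathfrak k=[V,V]$ acts faithfully on $V$ by commutators and is the derivation algebra. With $\mathfrak s=V\oplus\mathfrak k$, the conformal algebra is the simple Lie algebra
$$
\mathfrak g=\left\{\begin{pmatrix}A&b\\ a&-A^{\mathsf T}\end{pmatrix}:\ A\in\mathfrak s,\ a,b\in V\right\}.
$$
Up to isomorphism, these algebras do not depend on $E$.
- Let $V_+$ be the cone of positive definite elements. There is a triangular group, with Lie algebra $\mathfrak b\subset\mathfrak s$, which $T\mapsto TT^{\mathsf T}$ maps onto $V_+$ by an analytic diffeomorphism [17, Theorem VI.3.6]. We write $a\mapsto\hat a$ for the inverse of the isomorphism $\mathfrak b\to V$, $\beta\mapsto\beta+\beta^{\mathsf T}$.

Define $Q(x,x')\in V$ by $(a,Q(x,x'))=\langle ax,x'\rangle$, and put $Q(x)=Q(x,x)$. For triangular $T$, $a,b\in V$ and $\theta\in\mathfrak k$, cyclicity of the trace gives

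$$
Q(Tx)=TQ(x)T^{\mathsf T},\qquad Q(ax,bx)=\tfrac12\big(aQ(x)b+bQ(x)a\big),\qquad Q(x,\theta x)=\tfrac12[\theta,Q(x)]. \tag{2.1}
$$

The action of $\mathfrak g$ on $T^*E=E\oplus E$ has a moment map $J$ with components

$$
J_-=Q(x),\qquad J_+=Q(p),\qquad J_3(A)=\langle Ax,p\rangle,\quad A\in\mathfrak s. \tag{2.2}
$$

Their nonzero brackets are

$$
\begin{aligned}
\{(a,J_-),(b,J_+)\}&=4J_3(ba), & \{J_3(A),(a,J_+)\}&=(Aa+aA^{\mathsf T},J_+),\\
\{J_3(A),J_3(A')\}&=J_3([A,A']), & \{J_3(A),(a,J_-)\}&=-(A^{\mathsf T}a+aA,J_-).
\end{aligned}\tag{2.3}
$$

We also define $y,u\in V$ by $(a,y)=J_3(a)$ and $(a,u)=J_3(\hat a)$.

Call a point of $T^*E$ *free* if no nonzero element of $\mathfrak g$ annihilates it. The free points are those at which $J$ is a submersion, and they form a Zariski-open set. We call $E$ *large* if this set is not empty. Any module containing $2\dim E_1$ copies of a module $E_1$ is large, since the components of a point can then include a basis of $E_1\oplus E_1$.

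We now deform. On the convex open set $\mathcal D\subset\mathfrak g^*$ where $R=1-\kappa J_-$ lies in $V_+$, define the triangular element $T$ by $TT^{\mathsf T}=R$. A site will have configuration space

$$
\mathbf B(E)=\{x\in E:\ 1-\kappa Q(x)\in V_+\},
$$

which is all of $E$ when $\kappa\le0$. Two sites are combined by the point transformation

$$
\Phi(x_1,x_2)=(X_1,X_2)=\big(T(x_2)\,x_1,\ x_2\big). \tag{2.4}
$$

Writing $T_i=T(x_i)$, we get from (2.1)

$$
1-\kappa Q(X)=T_2T_1(T_2T_1)^{\mathsf T},\qquad\text{so that}\qquad T(X)=T_2T_1. \tag{2.5}
$$

Hence $\Phi$ is a diffeomorphism of $\mathbf B(E_1)\times\mathbf B(E_2)$ onto $\mathbf B(E_1\oplus E_2)$. It is also associative: both ways of combining three sites give $(T_3T_2x_1,T_3x_2,x_3)$.

To lift $\Phi$ to the momenta, put $T=T_2$ and $\beta=T^{-1}dT\in\mathfrak b$. Then $\beta+\beta^{\mathsf T}=-2\kappa\,T^{-1}Q(x_2,dx_2)T^{-\mathsf T}$, and therefore

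$$
\langle p_1,\beta x_1\rangle=(u^{(1)},\beta+\beta^{\mathsf T})=-\langle cx_2,dx_2\rangle,\qquad c=2\kappa\,T^{-\mathsf T}u^{(1)}T^{-1}.
$$

The canonical one-form is thus preserved by $P_1=T^{-\mathsf T}p_1$, $P_2=p_2+cx_2$. The generators (2.2) of $(X,P)$ depend only on the generators of the two sites:

$$
\begin{aligned}
\Delta J_-&=TJ_-^{(1)}T^{\mathsf T}+J_-^{(2)},\\
\Delta J_3(A)&=J_3^{(1)}(T^{-1}AT)+J_3^{(2)}(A)+\tfrac12\big(cA+A^{\mathsf T}c,\,J_-^{(2)}\big),\\
(a,\Delta J_+)&=\big(T^{-1}aT^{-\mathsf T},J_+^{(1)}\big)+\big(a,J_+^{(2)}\big)+2J_3^{(2)}(ac)+\big(cac,J_-^{(2)}\big).
\end{aligned}\tag{2.6}
$$

**Proposition 1.** *The brackets (2.3) and the coproduct (2.6) make $\mathcal D$ a Poisson–Lie group with unit $0$. For $V=\mathbb R$ this is the coalgebra (1.1)–(1.2).*

*Proof.* The lift of $\Phi$ is canonical and associative. So (2.6) is Poisson and coassociative on products of images of $J$. For large modules these images have interior, and both identities extend to the whole domain by analyticity. That $0$ is a unit is clear from (2.6).

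For inverses, take $A\in\mathfrak b$ in (2.6) and use $\kappa J_-^{(2)}=1-TT^{\mathsf T}$. This gives

$$
\Delta u=T^{-\mathsf T}u^{(1)}T^{-1}+u^{(2)}.
$$

The linear map $J_3^{(1)}\mapsto\Delta J_3-J_3^{(2)}$ is therefore injective: on its kernel $u^{(1)}=0$, hence $c=0$, hence $J_3^{(1)}=0$. Given $J^{(2)}\in\mathcal D$, we can now solve $\Delta J=0$ successively for $J_-^{(1)}$, $J_3^{(1)}$ and $J_+^{(1)}$. The solution has $R^{(1)}=T^{-1}T^{-\mathsf T}\in V_+$, so it lies in $\mathcal D$. Thus every element has a left inverse, and $\mathcal D$ is a group.

For $V=\mathbb R$ we have $T=(1-\kappa J_-)^{1/2}$ and $u=J_3/2$. Put $h=J_+-\kappa J_3^2$. Then (2.5) and (2.6) read

$$
\Delta T=T\otimes T,\qquad \Delta J_3=J_3\otimes T^{-2}+1\otimes J_3,\qquad \Delta h=h\otimes T^{-2}+1\otimes h,
$$

while $\{J_3,T\}=\kappa J_-/T$, $\{J_3,h\}=2J_+$ and $\{T,h\}=-2\kappa TJ_3$. The substitution

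$$
e^{-z\mathcal J_-}=T,\qquad \mathcal J_3=TJ_3,\qquad \mathcal J_+=Th \tag{2.7}
$$

turns these relations into (1.1)–(1.2). ∎

At $\kappa=0$ the coproduct is primitive. To first order in $\kappa$, (2.4) is generated by $-\kappa\sum_iJ_3(\hat a_i)\otimes(a_i,J_-)$, where $\{a_i\}$ is an orthonormal basis of $V$. So the cocommutator is the coboundary of the Jordanian $r$-matrix $-\kappa\sum_iJ_3(\hat a_i)\wedge(a_i,J_-)$.

Iterating $\Phi$ identifies the $N$-site phase space with $T^*\mathbf B(E)$, where $E=E_1\oplus\dots\oplus E_N$ and $X_i=T_N\cdots T_{i+1}x_i$. For $V=\mathbb R$ the generators become functions of $|X|^2$, $|P|^2$ and $\langle X,P\rangle$. This explains the spherical symmetry of the spaces in [2, 5, 6].

## 3 Deformed kinetic energy and curvature

We consider the Hamiltonian

$$
\mathcal H=\tfrac12\big(\operatorname{tr}J_+-\kappa\,(y,y)\big). \tag{3.1}
$$

By (2.7), it equals (1.3) when $V=\mathbb R$. On $N$ sites it becomes $\frac12\big(|P|^2-\kappa|Q(X,P)|^2\big)$, a deformation of free motion on $E$. We shall see that it generates two families of spaces.

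**Closed spaces.** Let $\kappa\ne0$ and let $F$ be a module. For later use we allow its scalar product to be indefinite, with $V$ still self-adjoint. Put

$$
\mathbf M(F)=\{Y\in F:\ \kappa\,Q(Y)=1\}, \tag{3.2}
$$

which we assume nonempty. It is compact when $F$ is Euclidean and $\kappa>0$.

By (2.1), $\langle aY,bY\rangle=(a,b)/\kappa$ on $\mathbf M(F)$. So $\mathbf M(F)$ is a nondegenerate submanifold with normal space $VY$. The tangential part of a vector $\Pi\in F$ is $\Pi-\kappa Q(Y,\Pi)Y$, and its squared length is $2\mathcal H(Y,\Pi)$. Thus (3.1) is the geodesic Hamiltonian of $\mathbf M(F)$.

The coproduct builds these spaces recursively. Indeed, (2.4) maps $\mathbf M(F)\times\mathbf B(E)$ diffeomorphically onto the open subset of $\mathbf M(F\oplus E)$ where the $E$-component lies in $\mathbf B(E)$. The derivation of (2.6) placed no restriction on the first site. Hence $\Delta\mathcal H$, with the first site on $T^*\mathbf M(F)$, is the geodesic Hamiltonian of $\mathbf M(F\oplus E)$ in this chart.

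Differentiating (3.2) twice gives the second fundamental form $\mathrm{II}(v,v')=-\kappa Q(v,v')Y$. The Gauss equation then reads

$$
\langle\mathrm{Riem}(v,v')v',v\rangle=\kappa\big[(Q(v),Q(v'))-|Q(v,v')|^2\big]. \tag{3.3}
$$

**Open spaces.** Choose a module $E_0$ whose scalar product is definite with the sign of $\kappa$, and for which $\mathbf M(E_0)\ne\emptyset$. Such a module exists. If $e_1,\dots,e_\rho$ is a Jordan frame, then $e_jae_j=(a,e_j)e_j$, so

$$
Q(x,x')=\langle x,x'\rangle\,e_j\qquad\text{for }x,x'\text{ in the range of }e_j, \tag{3.4}
$$

and it suffices to add $\rho$ suitably normalized vectors of this kind, taken in different copies of a module.

Consider the projection $Y=(x_0,X)\mapsto X$ from $\mathbf M(E_0\oplus E)$, over $\mathbf B(E)$. It is onto by the recursion above, and $\kappa Q(x_0)=R$. The gradient of the function $\langle P,X\rangle$ is

$$
v_P=(-\kappa\,yx_0,\ P-\kappa\,yX),\qquad y=Q(X,P),
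$$

and $\langle v_P,v_P\rangle=2\mathcal H(X,P)$.

This is positive for $P\ne0$. For $\kappa<0$ that is evident from (3.1). For $\kappa>0$, $v_P=0$ forces $(y^2,R)=0$, so $y=0$ and $P=0$. Hence $\mathcal H$ defines a Riemannian metric on $\mathbf B(E)$, and the projection is a semi-Riemannian submersion with horizontal vectors $v_P$. By (2.1),

$$
L_{PP'}:=Q(v_P,v_{P'})=Q(P-\kappa yX,\ P'-\kappa y'X)+\tfrac\kappa2\,(yRy'+y'Ry),
$$

where $y'=Q(X,P')$.

O'Neill's formula [18, Chapter 7] adds to (3.3) three quarters of the squared length of the vertical part of $[v_P,v_{P'}]$. The vertical vectors are the $(\zeta,0)$ with $\zeta\perp Vx_0$. Modulo $Vx_0$, the $E_0$-component of the bracket is $-\kappa^2\theta x_0$, where $\theta=[y,y']$.

By (2.1), the orthogonal projection of $\theta x_0$ on $Vx_0$ is $\sigma x_0$, where $\sigma\in V$ is the unique solution of

$$
R\sigma+\sigma R=[\theta,R].
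$$

Moreover, $\theta^2=2\,y\circ(y'yy')-yy'^2y-y'y^2y'$ lies in $V$. So $(\theta-\sigma)x_0$ has squared length $-(\theta^2+\sigma^2,R)/\kappa$. We have proved the following.

**Proposition 2.** *The sectional curvature of $\mathbf B(E)$, on the plane dual to two orthonormal covectors $P,P'$ at any point, is*

$$
K=\kappa\big[(L_{PP},L_{P'P'})-|L_{PP'}|^2\big]-\tfrac34\,\kappa^3\,(\theta^2+\sigma^2,R). \tag{3.5}
$$

The geometry depends on the rank as follows.

- If $\rho=1$, then $\theta=\sigma=0$ and $K=\kappa$. The metric in [2] is twice the kinetic one, so this is the result $K=z$.
- If $\rho\ge2$ and $\dim E\ge2\rho$, the space is *not conformally flat*. To see this, take orthonormal $P_1,P_2\in e_1E$ and $P_3,P_4\in e_2E$ at the origin. By (3.4) and (3.5), $K_{12}=K_{34}=\kappa$, whereas $K_{13}/\kappa\le0$ and $K_{24}/\kappa\le0$. A vanishing Weyl tensor would require $K_{12}+K_{34}=K_{13}+K_{24}$. In particular, these spaces are not spherically symmetric.

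Table 1 lists the possible cases. Its last column is the integer

$$
\nu=\operatorname{rank}\mathfrak g+\operatorname{rank}\mathfrak k,
$$

which does not depend on the number of sites.

**Table 1.** Jordan algebras and the closed spaces they generate ($\rho\ge2$, $m\ge1$).

| $V$ | $\mathfrak g$ | $\mathfrak k$ | $\mathbf M(F)$ | $\nu$ |
|---|---|---|---|---|
| $\mathbb R$ | $sl(2,\mathbb R)$ | $0$ | spheres | $1$ |
| $\mathrm{Sym}_\rho(\mathbb R)$ | $sp(2\rho,\mathbb R)$ | $so(\rho)$ | real Stiefel manifolds | $\rho+\lfloor\rho/2\rfloor$ |
| $\mathrm{Herm}_\rho(\mathbb C)$ | $su(\rho,\rho)$ | $su(\rho)$ | complex Stiefel manifolds | $3\rho-2$ |
| $\mathrm{Herm}_\rho(\mathbb H)$ | $so^*(4\rho)$ | $sp(\rho)$ | quaternionic Stiefel manifolds | $3\rho$ |
| $\mathbb R\oplus\mathbb R^{m+1}$ | $so(2,m+2)$ | $so(m+1)$ | Clifford–Stiefel manifolds | $m+2$ |

## 4 Superintegrable deformation and explicit geodesics

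Let $Y(t)$ be a geodesic of $\mathbf M(F)$, with velocity $v$. Define $\Lambda\in V$ and $\omega\in\mathfrak k$ by

$$
\Lambda=\kappa\,Q(v),\qquad ([\omega,a],b)=\kappa\,\langle[a,b]Y,v\rangle\quad\text{for all }a,b\in V.
$$

The second condition determines $\omega$, because its left side is a fixed multiple of $\operatorname{Tr}(\omega[a,b])$.

The geodesic equation is $\dot v=-\Lambda Y$. By (2.1), each $\theta\in\mathfrak k$ gives a Killing field $\theta Y$, so $\omega$ is conserved. Since $v\perp VY$,

$$
(a,\dot\Lambda)=-2\kappa\langle v,a\Lambda Y\rangle=-\kappa\langle v,[a,\Lambda]Y\rangle=-([\omega,a],\Lambda)=(a,[\omega,\Lambda]).
$$

The motion is therefore governed by

$$
\dot Y=v,\qquad \dot v=-\Lambda Y,\qquad \dot\Lambda=[\omega,\Lambda],\qquad \dot\omega=0. \tag{4.1}
$$

In the frame rotating with $e^{t\omega}$ this system is linear with constant coefficients. With $\Lambda$ denoting the initial value, its solution is

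$$
\begin{pmatrix}Y(t)\\ v(t)\end{pmatrix}=e^{t\omega}e^{t\xi}\begin{pmatrix}Y(0)\\ v(0)\end{pmatrix},\qquad \Lambda(t)=e^{t\omega}\Lambda e^{-t\omega},\qquad \xi=\begin{pmatrix}-\omega&1\\-\Lambda&-\omega\end{pmatrix}\in\mathfrak g. \tag{4.2}
$$

Geodesics of $\mathbf B(E)$ are projections of horizontal geodesics. They too obey (4.1) and (4.2), now with

$$
Y=X,\qquad v=P-\kappa yX,\qquad \Lambda=\kappa L_{PP},\qquad ([\omega,a],b)=\kappa J_3([a,b]).
$$

All of these are polynomials in $(X,P)$.

**Theorem.** *Consider the geodesic flow on $\mathbf B(E)$ with $\kappa\ne0$, or on a connected component of $\mathbf M(F)$ with $F$ Euclidean and $\kappa>0$. Let $n$ be the dimension of the space.*

1. *There are at least $2n-\nu$ functionally independent integrals that are polynomial in the Cartesian coordinates and momenta.*
2. *If the module is large, there are exactly $2n-\nu$.*
3. *On $\mathbf M(F)$, every geodesic is quasi-periodic with at most $\nu$ frequencies, and the topological entropy is zero. The flow is integrable in the non-commutative sense by polynomial integrals, and in the Liouville sense by smooth ones.*

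*Proof.* The complex canonical map $(X,P)\mapsto(iX,-iP)$ sends $\mathcal H_\kappa$ to $-\mathcal H_{-\kappa}$. Taking real and imaginary parts, we see that it preserves the number of independent polynomial integrals. So we may assume $\kappa>0$.

Let $S$ be the phase space, embedded by $w=(Y,v,\Lambda,\omega)$ in the vector space on which (4.1) is defined. Let $D$ be the polynomial vector field (4.1). Solutions starting in $S$ are bounded for all real $t$, because they are geodesics of a compact manifold or projections of such geodesics. For $\mathbf B(E)$, we follow the solution (4.2) even after it leaves $S$.

*Step 1: quasi-periodicity.* By (4.2), each component of $w(t)$ is a linear combination of entries of $e^{t\Xi}$, where

$$
\Xi=(\omega\otimes1+1\otimes\xi)\oplus(\omega\otimes1+1\otimes\omega)\oplus0.
$$

Being bounded, it is a trigonometric polynomial. The eigenvalues of $\omega$ and $\xi$ are values of weights of the algebraic Lie algebras $\mathfrak k$ and $\mathfrak g$. So they span a space of dimension at most $\nu$ over $\mathbb Q$.

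Hence $w(t)=\varphi(t\alpha)$, where $\varphi$ is an analytic map on a torus $\mathbb T^j$, $j\le\nu$, and $\alpha$ has rationally independent components. The time average $\bar f$ of a polynomial $f$ is its integral against the image of Haar measure under $\varphi$. The support of this measure is the orbit closure $\varphi(\mathbb T^j)$.

*Step 2: construction of the integrals.* If $f$ has degree at most $d$, then $f(w(t))$ is a linear combination of entries of $(e^{t\Xi})^{\otimes d}$. Let $\chi_d$ be the characteristic polynomial of the generator of this one-parameter group. Its coefficients are polynomials in $(\Lambda,\omega)$. They are integrals, because the flow conjugates $\xi$ by $e^{t\omega}$. By the Cayley–Hamilton theorem, $\chi_d(D)f=0$.

On $S$, write $\chi_d(\lambda)=\lambda^k\psi_d(\lambda)$ with $\psi_d(0)\not\equiv0$, and put

$$
f^\sharp=\psi_d(D)f.
$$

Then $D^kf^\sharp=0$, so $f^\sharp(w(t))$ is a bounded polynomial in $t$ and must be constant. Thus $f^\sharp$ is a polynomial integral. Time averages of derivatives vanish, so

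$$
f^\sharp=\psi_d(0)\,\bar f. \tag{4.3}
$$

*Step 3: the lower bound.* Let $I_1,\dots,I_l$ be a maximal independent family of integrals polynomial in $w$. Call a point of $S$ *generic* if the $dI_i$ are independent there and $\psi_d(0)\ne0$ for every $d$. Generic points are dense, by Baire's theorem.

Let $Z$ be the connected component, through a generic point, of the regular part of the level set of the $I_i$. It has dimension $2n-l$. By maximality, every integral polynomial in $w$ is constant on $Z$. By (4.3), so is every time average $\bar f$.

A compactly supported measure is determined by its moments. Therefore all points of $Z$ have the same orbit closure, and $Z\subset\varphi(\mathbb T^j)$. This gives $2n-l\le\nu$, which is statement 1.

*Step 4: sharpness.* Let the module be large, and let $G$ be the group generated by $\mathfrak g$. We first check that almost every point of $S$ is free. For $\mathbf B(E)$ this is clear, and $(X,v)$ is free whenever $(X,P)$ is, since they differ by a shear in $G$. For $\mathbf M(F)$, any $(Y,\Pi)$ with $Q(Y)\in V_+$ is moved into the tangent bundle by a triangular element and a shear, both depending continuously on the point. So $G\cdot S$ is open and contains free points, and the claim follows by analyticity.

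At a free point, $J$ is a submersion, and hence so is $(\Lambda,\omega):S\to V\times\mathfrak k$. For $\mathbf M(F)$ this holds because the tangent bundle is the preimage under $J$ of $\{\kappa J_-=1,\ y=0\}$. For $\mathbf B(E)$ it holds because $\Lambda-\kappa J_+$ depends only on $J_-$ and $J_3$.

For almost every $\omega$, the centralizer $\mathfrak t$ of $\omega$ in $\mathfrak k$ is a Cartan subalgebra, and no nonzero element of the weight lattice vanishes on $\omega$. Fix such an $\omega$. Since $\mathfrak t$ acts faithfully on $V$, for almost every $\Lambda$ no nonzero element of $\mathfrak t$ commutes with $\Lambda$.

Suppose that $\eta=\begin{pmatrix}A&0\\a&-A^{\mathsf T}\end{pmatrix}\in\mathfrak g$ commutes with $\xi$. The upper right block gives $A\in\mathfrak k$. The upper left block gives $a=[\omega,A]$, which is both symmetric and skew, hence zero. The lower left block then gives $[A,\Lambda]=0$. So $\eta=0$.

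Taking orthogonal complements for the trace form, we find that $[\mathfrak g,\xi]$ and the lower left block together span $\mathfrak g$. That is, $(g,\Lambda)\mapsto g\xi g^{-1}$ is a submersion. So for almost every $\Lambda$, the element $\xi$ avoids any given conjugation-invariant null set.

It follows that, at almost every point of $S$, the centralizer $\mathfrak h$ of $\xi$ is a Cartan subalgebra, and the numbers $\mu(\omega)+\mu'(\xi)$ are distinct for distinct pairs $(\mu,\mu')$ in the weight lattices of $\mathfrak t$ and $\mathfrak h$. At such a point, define

$$
\Psi(\tau,\eta)=\big(e^\tau e^\eta(Y,v),\ e^\tau\Lambda e^{-\tau},\ \omega\big),\qquad \tau\in\mathfrak t,\ \eta\in\mathfrak h.
$$

This is an immersion at $0$. Indeed, a tangent vector in the kernel has $[\tau,\Lambda]=0$, so $\tau=0$, and then $\eta=0$ by freeness.

A polynomial in $w$, composed with $\Psi$, is a finite combination of the exponentials $e^{\mu(\tau)+\mu'(\eta)}$. These remain linearly independent on the trajectory $\Psi(t\omega,t\xi)$. So a polynomial that vanishes on the trajectory vanishes on the whole image of $\Psi$.

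Now $S$ is locally an algebraic set. For $\mathbf B(E)$ it is the graph of a rational map of $(X,v)$, and $P$ is rational in $(X,v)$ as well. Hence, near $0$, $\Psi$ takes values in $S$, and every polynomial integral is constant on its $\nu$-dimensional image. This proves statement 2.

*Step 5: the closed spaces.* Here $\varphi(\mathbb T^j)\subset S$, and $\varphi$ intertwines the dense linear flow on the torus with the geodesic flow. The set where the $dI_i$ are dependent is closed and invariant, so it misses the orbit closure of a generic point. Hence $Z=\varphi(\mathbb T^j)$. By Sard's theorem, $\varphi:\mathbb T^j\to Z$ is a submersion somewhere, and by invariance it is one everywhere.

We now use an argument of Herman [19]. The pull-back of the symplectic form by $\varphi$ is invariant under a dense linear flow, so it has constant coefficients. It is also exact, so it vanishes. Thus $Z$ is isotropic. By continuity, the level sets of the $I_i$ are isotropic wherever the $dI_i$ are independent. This is non-commutative integrability.

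We may take $I_1=\mathcal H$, so the level sets are compact. A non-commutatively integrable system whose regular invariant manifolds are compact has $n$ commuting smooth integrals, independent on an open dense set [12, Theorem 1.2 and Remark 1.3]. This gives Liouville integrability.

Finally, every ergodic invariant measure is supported on an orbit closure, where the flow is a factor of a torus translation. The variational principle gives zero topological entropy. ∎

For $V=\mathbb R$ we have $\nu=1$, and the Theorem gives the maximal superintegrability of (1.3) in every dimension.

For the spin factors, take symmetric operators $\gamma_0,\dots,\gamma_m$ on $F$ with $\gamma_\alpha\gamma_\beta+\gamma_\beta\gamma_\alpha=2\delta_{\alpha\beta}$, and set $z=1$. Then $\mathbf M(F)$ is

$$
M_+=\{Y\in F:\ |Y|=1,\ \langle\gamma_\alpha Y,Y\rangle=0\ \text{ for }\alpha=0,\dots,m\}.
$$

**Corollary.** *The geodesics of every Clifford–Stiefel manifold $M_+$ are given by (4.2), with*

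$$
\Lambda=|v|^2+\sum_\alpha\langle\gamma_\alpha v,v\rangle\,\gamma_\alpha,\qquad \omega=-\sum_{\alpha<\beta}\langle\gamma_\alpha\gamma_\beta Y,v\rangle\,\gamma_\alpha\gamma_\beta .
$$

*The geodesic flow is completely integrable, and it has at least $2\dim M_+-(m+2)$ independent polynomial integrals.*

For example, $m=3$ gives closed manifolds of dimension $8k+3$, $k\ge1$, that are not intrinsically homogeneous [16, Proposition 1.2]. Whatever the value of $k$, each of their geodesics has at most five frequencies.

## 5 Concluding remarks

The substitution $(X,P)\mapsto(iX,-iP)$ can also be applied to only some of the summands of $E$. It then changes the signature and preserves the number of polynomial integrals. So statements 1 and 2 of the Theorem also hold for the pseudo-Riemannian versions of $\mathbf B(E)$. For $V=\mathbb R$ these include charts of the de Sitter and anti-de Sitter spacetimes, which appear in [2].

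Our results extend the superintegrable Hamiltonian (1.3). Any other function of the generators still commutes with all $\mathfrak g$-invariant functions on phase space. In rank one this is enough for integrability, which is why $f$ is arbitrary in [2]. In higher rank it is not enough in general, and we have not classified the integrable choices.

Two further questions remain open. The commuting integrals in statement 3 are only smooth. For real Stiefel manifolds they can be chosen polynomial [13], and we do not know whether this is possible for every $M_+$. Also, since (2.4) is a point transformation, it acts unitarily on half-densities. This offers a starting point for the quantum version of the construction.
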